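\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}

\begin{document}
\title{On superirreducible polynomials of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial $f$ is $2$-superirreducible over $\Q$ (or over $\Z$) when $f(g(x))$ is irreducible in $\Q[x]$ for every quadratic $g$ with rational (or integer) coefficients. Du asked whether such a polynomial can have odd degree. We show that it can: $(x^3+x+1)^7-2$ is an example over $\Q$. More generally, there are infinitely many inequivalent examples over $\Q$ in every degree $d\geq 4$, except possibly $d=5,7,11,13$. Over $\Z$, examples of degree $d$ exist if and only if $d\geq 4$.
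\end{abstract}
\maketitle

\section{Introduction}

The study of the factors of a composition $f(g(x))$ goes back to Capelli, and an account is given in Schinzel~\cite{SchBook}. In constructing smooth values of polynomials, Schinzel~\cite[Lemma 10]{Sch67} showed that every $f\in\Z[x]$ of degree $d\geq3$ becomes reducible under some substitution $g\in\Z[x]$ of degree $d-1$. Sometimes a quadratic is enough. For example, if $f(x)=x^5-2$, then
\[ f(2x^2)=2(4x^5-1)(4x^5+1). \]
Let $R$ be $\Z$ or $\Q$. Following Bober, Du, Fretwell, Kopp and Wooley~\cite{BDFKW}, call $f\in R[x]$ {\it $2$-superirreducible over $R$} if $f(g(x))$ is irreducible in $\Q[x]$ for every quadratic $g\in R[x]$. From now on we omit the prefix $2$.

There are no superirreducible polynomials of degree at most $3$ over either ring; see Du~\cite[Sections 2, 3]{Du}. Bober, Fretwell, Martin and Wooley~\cite[Section 6]{BFMW} found sextic examples over $\Q$, and Du~\cite{Du} found families whose degrees are multiples of $4$ or $6$. She recorded that no example of odd degree was known, and asked whether one exists over $\Q$ \cite[Section 6]{Du}. The closest earlier result is her theorem that $x^{2k+1}+2x+1$, $k\geq2$, stays irreducible under the substitutions $ax^2+b$ with $a,b\in\Z$, $a\neq0$. There are no examples of odd degree over a finite field, and none of any degree over $\Q_p$ or $\Z_p$ \cite[Theorem 1.1, Proposition 4.2]{BDFKW}.

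Here we answer Du's question affirmatively. Theorem~\ref{explicit} gives explicit examples of odd degree over $\Q$. Corollary~\ref{main} gives infinitely many examples over $\Q$ in each degree $d\geq4$ other than $5,7,11,13$; these four degrees we leave open. Over $\Z$, Theorem~\ref{integers} settles every degree.

Call two irreducible polynomials {\it equivalent} if they have roots related by $\al'=\lambda\al+\mu$, with $\lambda\in\Q^*$, $\mu\in\Q$. Superirreducibility over $\Q$ depends only on the equivalence class, and every class contains a monic polynomial in $\Z[x]$. The ratio $\rho(f)$ of the least to the greatest distance between distinct complex roots of $f$ is also an invariant of the class. So a sequence with $\rho(f)\to0$ meets infinitely many classes.

Let $f$ be irreducible of degree $d\geq2$, with root $\al$, and put $K=\Q(\al)$. By Capelli's lemma \cite[Theorem 22]{SchBook}, which holds over any ground field, $f(g(x))$ is irreducible over $\Q$ if and only if $g(x)-\al$ is irreducible over $K$. Thus, for $a\neq0$,
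\begin{equation}\label{capelli}
f\bigl(a(x-x_0)^2+c\bigr)\text{ is reducible}\iff a(\al-c)\in K^{*2}.
\end{equation}
Accordingly, $f$ is superirreducible over $\Q$ precisely when its set of {\it exceptional values}
\[ E(f)=\{c\in\Q:\ c-\al\in\Q^*K^{*2}\} \]
is empty. If $f$ is monic and $a(c-\al)\in K^{*2}$, then taking norms gives $a^df(c)\in\Q^{*2}$. For $d$ even this is a point on the curve $y^2=f(x)$, as exploited in \cite{BFMW,Du}. For $d$ odd it only determines the square class of $a$, so that
\begin{equation}\label{odd}
c\in E(f)\iff f(c)(c-\al)\in K^{*2}\qquad (f\text{ monic},\ d\text{ odd}).
\end{equation}

Our plan is to build a family of polynomials whose exceptional values all lead to solutions of one finite set of generalized Fermat equations. These solutions are finite in number, and we then choose a member of the family that avoids them. The last step resembles Poonen's use of Faltings' theorem to construct curves with prescribed rational points~\cite{Po}. Throughout, $\ell$ is a prime and $v_\ell$ is the $\ell$-adic valuation.

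\section{Exceptional values and Fermat equations}

For $f$ monic of degree $d$, write $F(X,Z)=Z^df(X/Z)$.

\begin{thm}\label{parity}
Let $f\in\Q[x]$ be monic and irreducible of degree $d\geq2$, with $\ell$-integral coefficients. Suppose that
\[ a(X-Z\al)\in K^{*2},\qquad a\in\Q^*,\quad X,Z\in\Z,\quad (X,Z)=1. \]
If $f \bmod \ell$ has at least two roots of odd multiplicity in $\overline{\F}_\ell$, then $v_\ell(a)$ and $v_\ell(F(X,Z))$ are even. If $d$ is even, then $v_\ell(F(X,Z))$ is even without this condition.
\end{thm}

\begin{proof}
Taking norms, $a^dF(X,Z)\in\Q^{*2}$. So only the assertion about $v_\ell(a)$ needs proof. Suppose that $v_\ell(a)$ is odd.

Let $f_i$ be a monic irreducible factor of $f$ over $\Q_\ell$, defining a completion $K_i$ of $K$ with ramification index $e_i$. By Hensel's lemma, $f_i\equiv\varphi_i^{n_i}\pmod\ell$ with $\varphi_i$ irreducible over $\F_\ell$. The degree of $\varphi_i$ divides the residue degree of $K_i$, and therefore $e_i\mid n_i$.

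If $\varphi_i$ does not divide the non-zero polynomial $X-Zx\in\F_\ell[x]$, then $X-Z\al$ is a unit of $K_i$. In this case $e_iv_\ell(a)$ is even, so that $e_i$ and $n_i$ are even. Hence every root of odd multiplicity of $f\bmod\ell$ is a root of $X-Zx$. There is at most one such root, a contradiction.
\end{proof}

Let $S$ be a finite set of primes, and let $r,s$ be positive integers. Denote by $\Sigma(S;r,s)$ the set consisting of $0$, $1$, and all other $\theta\in\Q$ such that, for every $\ell\notin S$,
\[ r\mid\max(v_\ell(\theta),0),\qquad s\mid\max(-v_\ell(\theta),0),\qquad 2\mid\max(v_\ell(\theta-1),0). \]
The following is a restatement of a theorem of Darmon and Granville.

\begin{thm}\label{DG}
If $1/r+1/s<1/2$, then $\Sigma(S;r,s)$ is finite.
\end{thm}

\begin{proof}
Let $\theta\neq0,1$ belong to the set, and write $\theta=u/w$ in lowest terms. Then
\[ u=Ax^r,\qquad w=By^s,\qquad u-w=Cz^2, \]
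where $x,y,z\in\Z$, $(x,y)=1$, and the non-zero integers $A,B,C$ lie in a finite set depending only on $S,r,s$. By Darmon and Granville~\cite[Theorem 2]{DG}, when $1/r+1/s+1/2<1$, each equation $Ax^r-By^s=Cz^2$ has only finitely many integer solutions with $\gcd(x,y,z)=1$.
\end{proof}

\section{Superirreducible polynomials of composite degree}

\begin{thm}\label{composite}
Let $d\geq8$ be composite, and write $d=re$, where $e$ is the least prime factor of $d$. Then
\[ f_t(x)=(x^e+t)^r-2 \]
is superirreducible over $\Q$ for all but $O_d(T^{1/e})$ of the even integers $t$ with $0<t\leq T$. These polynomials lie in infinitely many equivalence classes.
\end{thm}

\begin{proof}
For $t$ even, $f_t$ is Eisenstein at $2$. Either $(r,d)=(3,9)$ or $r\geq4$, so $1/r+1/d<1/2$. Let $S$ be the set of primes dividing $2r$.

Suppose $c=X/Z\in E(f_t)$, with $(X,Z)=1$. Put $U=X^e+tZ^e$, so that $(U,Z)=1$ and $F(X,Z)=U^r-2Z^d$. For $\ell\notin S$ we have over $\overline{\F}_\ell$
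\[ f_t(x)=\prod_{\eta^r=2}(x^e+t-\eta), \]
a product of $r$ pairwise coprime factors. If $d$ is odd, each factor has odd degree, and so has a root of odd multiplicity. Thus, whatever the parity of $d$, Theorem~\ref{parity} shows that $v_\ell(U^r-2Z^d)$ is even. It follows that
\[ \frac{(c^e+t)^r}{2}=\frac{U^r}{2Z^d}\in\Sigma(S;r,d). \]
By Theorem~\ref{DG}, the number $u=c^e+t$ lies in a finite set that does not depend on $t$. For each such $u$, only $O(T^{1/e})$ integers $0<t\leq T$ make $u-t$ a rational $e$-th power. This proves the first assertion.

The complex roots of $f_t$ are the $e$-th roots of the numbers $\eta-t$, $\eta^r=2$. As $t\to\infty$, the least distance between them tends to $0$ and the greatest to $\infty$. So $\rho(f_t)\to0$.
\end{proof}

Theorem~\ref{DG} is ineffective, so this argument does not identify any particular example. For that we use a Fermat equation which has been completely solved.

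\begin{thm}\label{explicit}
Let $p\geq7$ be prime, and let $h\in\Z[x]$ be monic of odd degree $e\geq3$. Suppose that $h$ is irreducible modulo $2$, and that $h-2$ is squarefree modulo $p$. Then $f=h^p-2$ is superirreducible over $\Q$. In particular, this holds for
\[ (x^3+x+1)^p-2,\qquad p\geq7,\quad p\neq31. \]
\end{thm}

\begin{proof}
Let $\al$ be a root of $f$. Since $h(\al)^p=2$, a prime of $\Q(\al)$ above $2$ has ramification index at least $p$ and residue degree at least $e$. So $f$ is irreducible.

Modulo every prime $\ell$, the polynomial $f$ has at least three roots of odd multiplicity. Indeed, $f\equiv h^p\pmod 2$ and $f\equiv(h-2)^p\pmod p$; and for the remaining $\ell$, it is a product over $\overline{\F}_\ell$ of $p$ pairwise coprime factors $h-\eta$ of odd degree.

Suppose $X/Z\in E(f)$, with $(X,Z)=1$, and choose $a\in\Q^*$ with $a(X-Z\al)\in K^{*2}$. By Theorem~\ref{parity}, $a\in\pm\Q^{*2}$. On changing the signs of $X,Z$ if necessary,
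\begin{equation}\label{beta}
X-Z\al=\beta^2,
\end{equation}
with $\beta$ an integer of $K$.

We show next that $Z$ is even. Let $\Z_{(2)}$ be the localization of $\Z$ at $2$. The ring $\Z_{(2)}[\al]$ is local, because its quotient by $2$ is $\F_2[x]/(h^p)$. Its maximal ideal $(2,h(\al))=(h(\al))$ is principal. It is therefore a discrete valuation ring, and contains $\beta$. From (\ref{beta}),
\[ X-Zx=b(x)^2+h(x)^pk(x)\qquad\text{in }\F_2[x] \]
for some polynomials $b,k$. Differentiating shows that $h$ divides the constant $Z$ in $\F_2[x]$, so $Z$ is even.

Put $H=Z^eh(X/Z)$ and $w=-Z^e/2$. Then $(H,2Z)=1$, and $w$ is even and non-zero. Taking norms in (\ref{beta}),
\[ H^p+2^{p+1}w^p=z^2, \]
where $H,w,z$ are non-zero and pairwise coprime. However, Bennett and Skinner~\cite[Theorem 1.2]{BS} prove that for $p\geq7$ prime and $j\geq2$, the equation $x^p+2^jy^p=z^2$ has no solution in non-zero pairwise coprime integers with $xy\neq\pm1$. Hence $E(f)$ is empty.

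The last assertion follows because $x^3+x-1$ has discriminant $-31$.
\end{proof}

\section{Superirreducible polynomials of prime degree}

A polynomial of prime degree is not a composition of polynomials of lower degree, and a different construction is needed. We take a polynomial $A(x)^3-x^q$, force it to have a square factor, and remove that factor.

Let $q,m$ be integers with
\begin{equation}\label{qm}
q\geq7,\qquad (q,6)=1,\qquad 2\leq2m\leq q-1,
\end{equation}
and put
\[ P(x)=(x-1)^{q-1}+\sum_{j=0}^{2m-1}\binom{q/3-1}{j}(x-1)^j,\qquad A_t(x)=xP(x)+t(x-1)^{2m}. \]
Then $A_t$ is monic of degree $q$, with coefficients in $\Z[1/3][t]$, and
\[ A_t(0)=t,\qquad A_t(1)=P(1)=1. \]
As a power series in $x-1$, we have $A_t(x)\equiv x^{q/3}\pmod{(x-1)^{2m}}$. Hence
\begin{equation}\label{ft}
f_t(x)=\frac{A_t(x)^3-x^q}{(x-1)^{2m}}
\end{equation}
is a monic polynomial of odd degree $d=3q-2m$, with coefficients in $\Z[1/3][t]$. We first treat $t$ as an indeterminate.

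\begin{thm}\label{generic}
The polynomial $f_t(x)$ at {\rm(\ref{ft})} is irreducible over $\Q(t)$, and so are the two polynomials
\[ G_c(x,t)=f_t\bigl(c-f_t(c)x^2\bigr),\qquad c=0,1. \]
\end{thm}

\begin{proof}
Let $\om$ be a primitive cube root of unity, and consider
\[ \tau(y)=\frac{y^q-y^3P(y^3)}{(y^3-1)^{2m}}. \]
The numerator has degree $3q$, vanishes to order at least $2m$ at $y=1$, and takes the value $\om^{\pm q}-1\neq0$ at $y=\om^{\pm1}$. So the poles of $\tau$ are $\om,\om^2,\infty$, of orders $2m$, $2m$, $3q-6m$. Thus $\tau$ has degree $d$, and setting $t=\tau(y)$ makes $\Q(y)$ an extension of $\Q(t)$ of degree $d$.

The element $\al=y^3$ satisfies $A_t(\al)=y^q$, so is a root of $f_t$. The field $\Q(t,\al)$ contains $y^3$ and $y^q$, and therefore equals $\Q(y)$. Hence $f_t$ is irreducible. By Capelli's lemma, it remains to show that $f_t(c)(c-y^3)$ is not a square in $\Q(y)$.

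\smallskip\noindent
Case I: $c=1$. Since $t$ has a pole of order $2m$ at $y=\om$, every non-zero element of $\Q(t)$ has even order there. But $1-y^3$ has order $1$.

\smallskip\noindent
Case II: $c=0$. Here $f_t(0)=t^3$, and modulo squares $-t^3y^3$ equals $P(y^3)-y^{q-3}$. Suppose that
\[ P(y^3)-y^{q-3}=R(y)^2. \]
We may take $R$ to be a monic polynomial, of degree $3(q-1)/2$. Then
\[ \bigl(R(\om y)-R(y)\bigr)\bigl(R(\om y)+R(y)\bigr)=(1-\om^q)y^{q-3}\neq0. \]
The second factor on the left has leading term $2y^{3(q-1)/2}$, whose degree exceeds $q-3$. This is a contradiction.
\end{proof}

\begin{thm}\label{prime}
For $q,m$ as at {\rm(\ref{qm})}, there are infinitely many positive integers $t$ for which the polynomial $f_t$ at {\rm(\ref{ft})} is superirreducible over $\Q$. These polynomials lie in infinitely many equivalence classes.
\end{thm}

\begin{proof}
We use Hilbert's irreducibility theorem in the form given by Schinzel~\cite{Sch65}: finitely many polynomials in $\Q[t][x]$, irreducible over $\Q(t)$, remain irreducible over $\Q$ for all large integers $t$ in a suitable arithmetic progression. Apply this to the polynomials of Theorem~\ref{generic}. By (\ref{capelli}) and (\ref{odd}), there are positive integers $t_0,M$ such that
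\begin{equation}\label{AP}
f_t\text{ is irreducible and }0,1\notin E(f_t)\qquad\text{for } t\geq t_0,\quad t\equiv t_0\pmod M.
\end{equation}
Restrict $t$ to the infinite subset
\[ \mathcal T=\{t_0(1+M)^j:\ j\geq0\} \]
of this progression, and let $S$ be the set of primes dividing $6qt_0(1+M)$. The set $\Sigma=\Sigma(S;3,q)$ is finite by Theorem~\ref{DG}. We show that $E(f_t)$ is empty for all but finitely many $t\in\mathcal T$.

\smallskip\noindent
Step I: {\it for $t\in\mathcal T$ and $\ell\notin S$, the polynomial $f_t\bmod\ell$ has at least two roots of odd multiplicity.}

Otherwise, since $d$ is odd, there is exactly one. Then over $\overline{\F}_\ell$,
\[ D:=A_t^3-x^q=(x-\gamma)W^2,\qquad \deg W=(3q-1)/2. \]
The polynomial $W$ divides $D$ and $D'$, and hence divides
\[ xD'-qD=A_t^2\,(3xA_t'-qA_t). \]
A common root of $W$ and $A_t$ would be $0$, whereas $A_t(0)=t\neq0$ in $\F_\ell$. So $W$ divides $3xA_t'-qA_t$. This last polynomial has degree at most $q<\deg W$ and constant term $-qt\neq0$, which is impossible.

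\smallskip\noindent
Step II: {\it if $t\in\mathcal T$ and $c\in E(f_t)$, then $\theta=A_t(c)^3/c^q$ lies in $\Sigma\setminus\{1\}$.}

By (\ref{AP}) we have $c\neq0,1$ and $f_t(c)\neq0$. So $\theta$ is defined and $\theta\neq1$. Write $c=X/Z$ with $(X,Z)=1$, and put
\[ U=Z^qA_t(X/Z)\in\Z[1/3],\qquad V=XZ^2. \]
Then
\[ \theta=U^3/V^q,\qquad U^3-V^q=(X-Z)^{2m}F(X,Z). \]
We may suppose $U\neq0$, since $0\in\Sigma$. Let $\ell\notin S$. If $\ell\mid Z$ then $U\equiv X^q\pmod\ell$, and if $\ell\mid X$ then $U\equiv tZ^q\pmod\ell$. So $\ell$ does not divide both $U$ and $V$. This gives the first two conditions defining $\Sigma$. If $v_\ell(\theta-1)>0$, then $U$ and $V$ are both $\ell$-adic units, and $v_\ell(\theta-1)=v_\ell(U^3-V^q)$. This is even by Step I and Theorem~\ref{parity}, which gives the third condition.

\smallskip\noindent
Step III: {\it each $\theta\in\Sigma\setminus\{1\}$ arises from only finitely many $t\in\mathcal T$.}

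Choose a finite set of primes $S'\supseteq S$ such that $1-\theta$ is an $S'$-unit. The number $c$ is a root of the monic polynomial
\[ Q(x)=A_t(x)^3-\theta x^q, \]
whose coefficients are $S'$-integers. So $c$ is an $S'$-integer. In the ring of $S'$-integers, $c$ divides $Q(0)=t^3$ and $1-c$ divides $Q(1)=1-\theta$. Hence both $c$ and $1-c$ are $S'$-units. By Mahler's theorem~\cite{Ma}, only finitely many rational numbers have this property, and $S'$ does not depend on $t$. For each such $c$, the equation
\[ \bigl(cP(c)+t(c-1)^{2m}\bigr)^3=\theta c^q \]
has at most one rational solution $t$.

\smallskip
Since $\Sigma$ is finite, Steps II and III prove the first assertion. For the second, let $t\to\infty$. The equation $\tau(y)=t$ has complex solutions $y_1,y_2,y_3$ tending to the poles $\om,\om^2,\infty$, and each $y_i^3$ is a root of $f_t$. The roots $y_1^3,y_2^3$ both tend to $1$. They are distinct for large $t$, because the values $A_t(y_i^3)=y_i^q$, $i=1,2$, have different limits. Thus $\rho(f_t)\to0$.
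\end{proof}

\begin{cor}\label{main}
Let $d\geq4$, $d\neq5,7,11,13$. There are infinitely many pairwise inequivalent monic polynomials in $\Z[x]$ of degree $d$ that are superirreducible over $\Q$.
\end{cor}

\begin{proof}
For a given $q$, Theorem~\ref{prime} covers every odd $d$ with $2q+1\leq d\leq3q-2$. The value $q=7$ gives $d=15,17,19$. If $11\leq q<q'$ are successive integers prime to $6$, then $2q'+1\leq2q+9\leq3q$. So the values $q\geq11$ give every odd $d\geq23$. All primes $d\geq17$ are now accounted for, and Theorem~\ref{composite} covers the composite $d\geq8$.

The degrees $4$ and $6$ come from earlier work. For $d=4$, take $x^4+p$ with $p\equiv7\pmod{16}$ prime \cite[Theorem 1.3]{Du}; these define distinct fields. For $d=6$, use the fact that $y^2=u^3+6$ has no affine rational point (see \cite[Section 5]{Du}). For $t$ even, the Eisenstein polynomial $(x^2+t)^3+6$ therefore takes no square value on $\Q$, so has no exceptional value. As in Theorem~\ref{composite}, $\rho\to0$ when $t\to\infty$.

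Finally, replace each polynomial by an equivalent monic one in $\Z[x]$.
\end{proof}

\section{Substitutions with integer coefficients}

Superirreducibility over $\Z$ need not be preserved by a rational translation. This extra freedom lets us reach every degree.

\begin{thm}\label{integers}
Every irreducible $f_0\in\Q[x]$ of degree at least $5$ is equivalent to a polynomial $f\in\Z[x]$ that is superirreducible over $\Z$. In particular, superirreducible polynomials of degree $d$ over $\Z$ exist if and only if $d\geq4$.
\end{thm}

\begin{proof}
Let $\al=\al_1,\ldots,\al_5$ be five roots of $f_0$, and $L$ its splitting field. If $a(c-\al)\in K^{*2}$ with $a,c\in\Q$, then $a(c-\al_i)\in L^{*2}$ for each $i$. So every $c\in E(f_0)$ is the $x$-coordinate of an $L$-rational point on the curve
\[ y_i^2=\frac{x-\al_i}{x-\al_1},\qquad i=2,3,4,5. \]
The four functions on the right are independent modulo squares in $\overline{\Q}(x)$. The curve is thus a geometrically irreducible cover of the line of degree $16$, with ramification index $2$ above $\al_1,\ldots,\al_5$ and unramified elsewhere. Its genus is $5$. By Faltings' theorem~\cite{Fa} it has finitely many $L$-rational points, and so $E(f_0)$ is finite.

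Choose a prime $p$, unramified in $K$, such that every $c\in E(f_0)$ is $p$-integral and $\al-c$ is a unit at the primes above $p$. Let $f\in\Z[x]$ be an irreducible polynomial with root $\al+1/p$. Suppose that $f(g(x))$ is reducible, where $g=ax^2+bx+k\in\Z[x]$ and $a\neq0$. By (\ref{capelli}), there is $c\in E(f_0)$ with
\[ k-\frac{b^2}{4a}=c+\frac1p,\qquad a(\al-c)\in K^{*2}. \]
The first relation gives $v_p(b^2/(4a))=-1$, so that $v_p(a)$ is odd. The second shows that $v_p(a)$ is even. This contradiction proves the first assertion.

The degree $4$ is covered by Corollary~\ref{main}, and the degrees $d\leq3$ are excluded by \cite[Sections 2, 3]{Du}.
\end{proof}

\begin{rem}
{\rm The polynomials constructed in this proof are not monic. In particular, we have no monic example over $\Z$ of degree $5$, $7$, $11$ or $13$.}
\end{rem}

\section{Concluding remarks}

The examples over $\Q$ withstand any number of successive quadratic substitutions.

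\begin{thm}
If $f$ is superirreducible over $\Q$, then so is $f\circ g_1\circ\cdots\circ g_n$ for all quadratics $g_1,\ldots,g_n\in\Q[x]$.
\end{thm}

\begin{proof}
By induction it suffices to treat one quadratic $g$, with leading coefficient $a$, say. The polynomial $f\circ g$ is irreducible. If $g(\gamma)=\al$, then $\Q(\gamma)$ is quadratic over $K$, and the norm of $c-\gamma$ down to $K$ is $(g(c)-\al)/a$. So $c\in E(f\circ g)$ would imply $g(c)\in E(f)$, and the latter set is empty.
\end{proof}

The conditions (\ref{qm}) force $d\geq15$, so Theorem~\ref{prime} cannot reach the four primes omitted from Corollary~\ref{main}. We have not been able to treat them over $\Q$, but we expect that they are not true exceptions.

\begin{conj}
There are superirreducible polynomials over $\Q$ of each of the degrees $5$, $7$, $11$ and $13$.
\end{conj}

\end{document}
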